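\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{\bf Theorem}
\newtheorem{proposition}{\bf Proposition}
\newtheorem{lemma}{\bf Lemma}
\theoremstyle{remark}
\newtheorem{question}{\bf Question}

\def\C{{\mathbb C}}
\def\Chat{{\widehat \C}}
\def\cQ{{\mathcal Q}}
\def\qf{{\mathcal Q}_f}
\def\pf{{\mathcal P}_f}
\def\M{{\mathcal M}}
\def\q{{\bf q}}
\def\ii{{\rm i}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}

\title{The Spectral Gap of the Thurston Operator for Unicritical Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be a unicritical polynomial of degree $D$ with periodic critical point. Buff, Epstein and Koch proved that the nonzero eigenvalues of the Thurston pushforward operator of $f$ satisfy $|\lambda|>\frac1{4D}$. We find the optimal bound in degree $2$, which is $0.1844\ldots$. We show that the corresponding constant $0.3688\ldots$ can replace $\frac14$ in every degree other than $3$, $4$ and $5$, where we obtain $0.346$. We also identify the optimal constant as $D\to\infty$, count the small eigenvalues, and prove that the gap is asymptotic to $\frac{\pi}{2D^2}$ when the critical point is allowed to be preperiodic.
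\end{abstract}

\maketitle

\section*{Introduction}

\noindent Fix $D\geq 2$. A rational map $f$ of degree $D$ acts on the space $\cQ(\Chat)$ of meromorphic quadratic differentials with simple poles: $f_*\q$ is the sum of the pullbacks of $\q$ by the local inverse branches of $f$. If the postcritical set $\pf$ is finite, the differentials with poles in $\pf$ form an invariant subspace $\qf$, on which $f_*$ is the coderivative of Thurston's pullback map at its fixed point \cite{dh}. We write $\chi_f$ for the characteristic polynomial of $f_*:\qf\to\qf$ and $\Sigma_f$ for its set of roots.

Call a unicritical polynomial {\em periodic} if its finite critical point is periodic. Let $\Sigma(D)$ be the union of the sets $\Sigma_f$ over all periodic unicritical polynomials of degree $D$, and set
\[\gamma_D:=\inf\bigl\{|\lambda|~:~\lambda\in\Sigma(D)\bigr\}.\]
Buff, Epstein and Koch \cite[Theorem 3]{bek} showed that for such a polynomial, the nonzero eigenvalues of $f_*:\cQ(\Chat)\to\cQ(\Chat)$ satisfy $\frac1{4D}<|\lambda|<1$. Since then, Le \cite{le} has studied the related eigenvalues of Koch's endomorphisms, and Bennett and Krieger \cite{bk} have found a spectral gap along a degenerating sequence of quadratic rational maps. To our knowledge, the bound $\frac1{4D}$ has not been improved.

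Let $\nu_*=0.3688\ldots$ be the solution in $(0,\frac12)$ of
\begin{equation}\label{eq:nustar}
\sum_{n\geq1}\frac{\nu^n}{\sin(3\pi/2^{n+1})}=1.
\end{equation}

\begin{theorem}\label{th:sharp}
Let $f$ be a periodic unicritical polynomial of degree $D\notin\{3,4,5\}$. Every nonzero eigenvalue of $f_*:\cQ(\Chat)\to\cQ(\Chat)$ satisfies $|\lambda|>\nu_*/D$. The constant is optimal: $\gamma_2=\nu_*/2=0.1844\ldots$.
\end{theorem}

We have not been able to remove the three exceptions. In degrees $3$, $4$ and $5$, the next result gives the constants $0.346$, $0.358$ and $0.364$. Let $\nu_\infty$ be the least modulus of a zero of a series
\begin{equation}\label{eq:model}
1+\sum_{n\geq1}a_1\cdots a_n\,\nu^n\quad\text{with}\quad |a_n-1|=1\text{ for all }n,\qquad |\nu|<\tfrac12.
\end{equation}

\begin{theorem}\label{th:all}
Let $f$ be a periodic unicritical polynomial of degree $D\geq 2$. Every nonzero eigenvalue of $f_*:\cQ(\Chat)\to\cQ(\Chat)$ satisfies
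\[|\lambda|\geq\frac1{D\sqrt{K_D}}\quad\text{with}\quad K_D:=\frac{21}4+\frac{9D\cdot4^{1/D}}{6D-4}.\]
In addition, $D\gamma_D\to\nu_\infty$ as $D\to\infty$, and $0.384<\frac2{3\sqrt3}\leq\nu_\infty<0.41$.
\end{theorem}

Following \cite{bek}, say that $\lambda\in\Sigma_f$ is {\em small} if $|\lambda|<\frac1{2D}$. Question 2 of that paper asks how many small eigenvalues there can be. The answer depends on the parity of $D$.

\begin{theorem}\label{th:small}
Count eigenvalues with their multiplicity as roots of $\chi_f$.
\begin{enumerate}
\item For every periodic unicritical polynomial, the product of the numbers $2D|\lambda|$ over the small eigenvalues exceeds $\frac12$.
\item If $D$ is even, then for every $m\geq3$ there is a unicritical polynomial of degree $D$ and period $m$ all of whose $m-2$ eigenvalues on $\qf$ are small.
\item If $D$ is odd, the number of small eigenvalues is bounded in terms of $D$ only.
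\end{enumerate}
\end{theorem}

By \cite[Theorem 4]{bek}, the closure of $\Sigma(D)$ contains the annulus $r_D\leq|\lambda|\leq1$, where $1/r_D=2D$ for $D$ even and $1/r_D=2D\cos\frac\pi{2D}$ for $D$ odd. Question 1 of that paper asks whether $\frac1{2D}$ can be reached for $D$ odd. We answer this for all large $D$.

\begin{theorem}\label{th:annulus}
There are $\delta>0$ and $D_0$ such that for $D\geq D_0$, the closure of $\Sigma(D)$ contains the annulus $(\frac12-\delta)/D\leq|\lambda|\leq1$.
\end{theorem}

Finally, we drop the periodicity assumption. A gap persists, but its order changes.

\begin{theorem}\label{th:pcf}
Let $f$ be a postcritically finite unicritical polynomial of degree $D$. Every nonzero eigenvalue of $f_*:\cQ(\Chat)\to\cQ(\Chat)$ satisfies
\[|\lambda|>\frac{\sin(\pi/D)}{2D\bigl(1+\sin(\pi/D)\bigr)}.\]
The infimum of $|\lambda|$ over all such $f$ and $\lambda$ is asymptotic to $\frac\pi{2D^2}$ as $D\to\infty$.
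\end{theorem}

In \S\ref{sec:backward}, we express the eigenvalues as zeros of power series attached to backward orbits, starting from the formula for $\chi_f$ in \cite{bek}. Theorem \ref{th:sharp} is proved in \S\ref{sec:jensen} for $D\geq6$ and in \S\ref{sec:quadratic} for $D=2$. Theorem \ref{th:all} is proved in \S\ref{sec:jensen} and \S\ref{sec:large}, Theorem \ref{th:annulus} in \S\ref{sec:large}, Theorem \ref{th:small} in \S\ref{sec:small}, and Theorem \ref{th:pcf} in \S\ref{sec:preperiodic}. We list what remains open in \S\ref{sec:questions}. All decimal bounds are rounded in the safe direction and can be checked with a pocket calculator.

\section{Backward orbits}\label{sec:backward}

\subsection{Preliminaries}
Up to affine conjugacy, $f=f_c:z\mapsto z^D+c$. Let $\mathcal K_c$ be the filled-in Julia set and $\M_D:=\{c~:~0\in\mathcal K_c\}$. A {\em center} is a parameter for which $0$ is periodic. Centers lie in the interior of $\M_D$, with at most one in each component.

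Let $R(c)\geq1$ be the solution of $R^D=R+|c|$, and set $W(c):=R(c)^{D-1}=1+|c|/R(c)$. Points with $|z|>R(c)$ escape. If $c\in\M_D$, then $c\in\mathcal K_c$, so that
\begin{equation}\label{eq:bound}
|z|^{D-1}\leq W(c)\leq2\quad\text{for all }z\in\mathcal K_c.
\end{equation}

Assume $f_c$ is postcritically finite. By \cite[Theorem 1]{bek}, if $\lambda\notin\Sigma_f$ is a nonzero eigenvalue of $f_*:\cQ(\Chat)\to\cQ(\Chat)$, then $\lambda^{-n}$ is the multiplier of a cycle of some period $n$. So $|\lambda|\geq\frac1{2D}$ by \eqref{eq:bound}. All our lower bounds are less than $\frac1{2D}$, so it suffices to prove them for $\lambda\in\Sigma_f$.

\subsection{Two power series}
Let $c\in\M_D\smallsetminus\{0\}$. A {\em backward orbit} is a sequence $(z_n)_{n\geq0}$ with $z_0=0$ and $f_c(z_{n+1})=z_n$. We associate to it
\[p_n:=(z_1\cdots z_n)^{D-1},\qquad g_n:=p_n\Bigl(1-\frac{z_n}c\Bigr),\]
so that $p_0=g_0=1$, and the series
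\[F(\nu):=\sum_{n\geq0}p_n\nu^n,\qquad G(\nu):=\sum_{n\geq0}g_n\nu^n.\]

\begin{lemma}\label{lem:rec}
For $n\geq1$, we have $g_n=g_{n-1}+p_n$, and $g_n=(1-c/z_n)\,g_{n-1}$ if $z_n\neq0$. In particular, $F(\nu)=(1-\nu)G(\nu)$. For $n\geq0$,
\begin{equation}\label{eq:key}
|p_{n+1}|^D\leq2\,|p_n|\,|g_n|^{D-1}.
\end{equation}
\end{lemma}

\begin{proof}
Since $z_n^D=z_{n-1}-c$, we have $p_nz_n/c=p_{n-1}(z_{n-1}-c)/c=-g_{n-1}$, which gives both recursions. Next,
\[|p_{n+1}|^D=|p_n|^D|z_n-c|^{D-1}=|c|^{D-1}|p_n||g_n|^{D-1},\]
and $|c|^{D-1}\leq2$.
\end{proof}

By \eqref{eq:bound}, $|p_n|\leq W(c)^n$, so both series converge for $|\nu|<1/W(c)$.

When $c$ is a center of period $m\geq3$, we always use the backward orbit which runs along the critical cycle. (For $m\leq2$, $\Sigma_f$ is empty.) Then $F$ is a polynomial of degree $m-1$, and the formula of \cite[\S8.4]{bek} reads $(1-D\lambda)\chi_f(\lambda)/\chi_f(0)=F(D\lambda)$. In other words,
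\begin{equation}\label{eq:char}
\chi_f(\lambda)=\chi_f(0)\,G(D\lambda).
\end{equation}

\subsection{Limits of eigenvalues}
The following use of Montel's Theorem is standard; compare \cite[\S8.8]{bek}.

\begin{lemma}\label{lem:montel}
Let $c_0\in\partial\M_D$, and let $c\mapsto z(c)$ be holomorphic near $c_0$ with $z(c_0)\neq c_0$. There are parameters $c$ arbitrarily close to $c_0$ for which $z(c)$ belongs to the forward orbit of $0$.
\end{lemma}

\begin{proof}
Near $c_0$, the point $z(c)$ has two distinct preimages depending holomorphically on $c$. The functions $c\mapsto f_c^{\circ k}(0)$ do not form a normal family at $c_0$, so they cannot avoid both.
\end{proof}

\begin{proposition}\label{prop:limit}
Let $F$ be the series of a backward orbit for a parameter $c_0\in\partial\M_D$. If $F(\nu)=0$ and $|\nu|<1/W(c_0)$, then $\nu/D\in\overline{\Sigma(D)}$. Conversely, every $\lambda\in\overline{\Sigma(D)}\smallsetminus\Sigma(D)$ with $|\lambda|<\frac1{2D}$ arises in this way.
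\end{proposition}

\begin{proof}
Since $c_0$ is not a center, $z_n\notin\{0,c_0\}$ for $n\geq1$. So for each $N$, the points $z_1,\ldots,z_N$ move holomorphically near $c_0$. Lemma \ref{lem:montel} applied to $z_N(c)$ provides centers arbitrarily close to $c_0$ whose backward orbit begins with $0,z_1(c),\ldots,z_N(c)$. Since $W$ is continuous, we obtain a sequence of centers whose polynomials converge to $F$ locally uniformly in $|\nu|<1/W(c_0)$. The first assertion follows from \eqref{eq:char} and Hurwitz's Theorem.

For the converse, $\lambda$ is a limit of eigenvalues for distinct centers. After extraction, these centers converge to a point of $\partial\M_D$ and their backward orbits converge term by term. The polynomials then converge locally uniformly in $|\nu|<\frac12$.
\end{proof}

\section{An estimate in quadratic mean}\label{sec:jensen}

\noindent Jensen's formula is a classical tool for locating the zeros of power series with restricted coefficients (see for example \cite{bbbp}). We apply it to $(1-\kappa\nu)G(\nu)$, whose quadratic mean on a suitable circle is controlled by \eqref{eq:key}, independently of the period.

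\begin{proposition}\label{prop:jensen}
Let $\kappa>1$ and $S,\mu,\mu'>0$ satisfy $S\mu<1$,
\[D\mu\Bigl(\frac{D\mu'}{D-1}\Bigr)^{D-1}\geq4\quad\text{and}\quad\kappa S\mu'\leq(\kappa-1)(1-\kappa S)(1-S\mu).\]
Let $\nu_1,\ldots,\nu_{m-2}$ be the roots of $G$ for a center of period $m\geq3$. Then
\[\prod_{|\nu_j|^2<S}\frac S{|\nu_j|^2}\leq SK\quad\text{with}\quad K:=\frac1S+\kappa(\kappa-1)+\frac{\kappa\,4^{1/D}}{1-S\mu}.\]
In particular, $|\nu_j|\geq1/\sqrt K$ for all $j$.
\end{proposition}

\begin{proof}
By \eqref{eq:key}, $|p_1|^2\leq4^{1/D}$. For $n\geq1$, the inequality of arithmetic and geometric means with weights $\frac1D$ and $\frac{D-1}D$ gives
\[\mu|p_n|^2+\mu'|g_n|^2\geq\bigl(4|p_n|^2|g_n|^{2(D-1)}\bigr)^{1/D}\geq|p_{n+1}|^2.\]
So the finite sums $P:=\sum_{n\geq1}|p_n|^2S^n$ and $\Gamma:=\sum_{n\geq1}|g_n|^2S^n$ satisfy
\[(1-S\mu)P\leq4^{1/D}S+S\mu'\,\Gamma.\]
Since $p_n=g_n-g_{n-1}$, we have the identity
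\[|g_n-\kappa g_{n-1}|^2=\kappa|p_n|^2-(\kappa-1)|g_n|^2+\kappa(\kappa-1)|g_{n-1}|^2.\]
By Parseval's formula, the mean of $|(1-\kappa\nu)G(\nu)|^2$ on the circle $|\nu|^2=S$ equals
\[1+\kappa(\kappa-1)S+\kappa P-(\kappa-1)(1-\kappa S)\,\Gamma.\]
When we insert the bound on $P$, the coefficient of $\Gamma$ is nonpositive by assumption. So the mean is at most $SK$. By Jensen's formula and the concavity of the logarithm, the product in the statement is at most this mean. The last assertion follows, since it is trivial when $|\nu_j|^2\geq S>1/K$.
\end{proof}

We use three choices of parameters.
\[
\begin{array}{|c|c|c|c|c|c|c|}
\hline
&D&\kappa&S&\mu&\mu'&K\\\hline
\text{(a)}&\text{any}&3/2&2/9&3/D&1-2/(3D)&K_D\\\hline
\text{(b)}&6&1.46&0.217&1/2&0.883&<7.344\\\hline
\text{(c)}&\text{any}&2&1/4&4/D&1-1/D&\leq14\\\hline
\end{array}
\]
In (a), the first condition is Bernoulli's inequality $\bigl(1+\frac1{3(D-1)}\bigr)^{D-1}\geq\frac43$, and the second is an equality. In (b), the conditions are $3\cdot1.0596^5>4$ and $0.2797\ldots\leq0.2801\ldots$. In (c), both are equalities.

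Choice (a) proves the first assertion of Theorem \ref{th:all}. Now sum five terms of \eqref{eq:nustar} and use $x/1.001<\sin x<x$ in the others. This gives $0.3688<\nu_*<0.3689$, so that $\nu_*^{-2}>7.348$. The sequence $K_D$ is decreasing and $K_7<7.28$. Thus (a) and (b) prove Theorem \ref{th:sharp} for $D\geq6$.

\section{Quadratic polynomials}\label{sec:quadratic}

\noindent In this section, $D=2$.

\subsection{The Chebyshev polynomial}
The parameter $c=-2$ lies in $\partial\M_2$ and has the backward orbit
\[z_n^*:=2\cos\frac{3\pi}{2^{n+1}},\quad\text{for which}\quad z_1^*\cdots z_n^*=-\frac1{\sin(3\pi/2^{n+1})}.\]
The corresponding series $F$ vanishes at $\nu_*$. By Proposition \ref{prop:limit}, $\gamma_2\leq\nu_*/2$.

It remains to prove that for a center $c$ of period $m\geq3$, the polynomial $F$ has no root in $|\nu|\leq\nu_*$. Set
\[r:=0.369>\nu_*,\quad y_n:=|z_n|,\quad s:=z_1,\quad\sigma:=|s|,\quad\rho:=|c|=\sigma^2.\]
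Then $s^2=-c$ and $z_{n+1}^2=s^2+z_n$. Choose $t\in\{s,-s\}$ with $\Re t\geq0$, and set $E:=|t^2-t|$. We distinguish two ranges.
\begin{itemize}
\item The {\em inner range} is $\sigma\leq1.21$. There, $R(c)\leq1.81$, so $y_n\leq1.81$.
\item The {\em outer range} is $1.21<\sigma\leq\sqrt2$. There, $y_n\leq2$, and we set $d:=\sqrt2-\sigma<0.2043$.
\end{itemize}

\subsection{Location of the parameter}

\begin{lemma}\label{lem:ellipse}
If $\beta$ is a fixed point of $f_c$, then $|c-\beta|+|c+\beta|\leq4$.
\end{lemma}

\begin{proof}
Set $N(z):=|z-\beta|+|z+\beta|$. By the parallelogram law,
\[\tfrac12N(z)^2=|\beta|^2+|z|^2+|z^2-\beta^2|=|c-\beta|+|f_c(z)-c|+|f_c(z)-\beta|.\]
Since $|f_c(z)-c|\leq|f_c(z)+\beta|+|c+\beta|$, this is at most $N(c)+N(f_c(z))$. So the maximum $N_0$ of $N$ on the critical cycle satisfies $\frac12N_0^2\leq2N_0$.
\end{proof}

\begin{lemma}\label{lem:location}
In the inner range, $E\leq1.346$. In the outer range,
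\[\sigma-\Re t\leq2.05\,d^2,\quad\Re t>1.125\quad\text{and}\quad E\leq2-\sqrt2.\]
\end{lemma}

\begin{proof}
We have $E^2\leq|t^2-t||t^2+t|=|c^2+c|\leq R(c)$, which settles the inner range.

Assume $\rho>1.4641$. Then $|c+1|\leq2/\rho<\sqrt{1+\rho^2}$, so $\Re c<0$. Consider the fixed point $\beta:=\frac12+\sqrt{1/4-c}$, and set $b:=|\beta|$. The square root has modulus at least $\sqrt\rho$ and argument in $[-\frac\pi4,\frac\pi4]$. Hence $b^2\geq\rho+\sqrt{\rho/2}+\frac14>\frac52$.

Since $c=\beta-\beta^2$, Lemma \ref{lem:ellipse} reads
\[b\,|2-\beta|\leq4-b^2.\]
We square this, and use $|2-\beta|^2+b^2=2|\beta-1|^2+2$ and $\rho=b|\beta-1|$. This gives
\begin{equation}\label{eq:b}
\rho^2\leq b^4-5b^2+8,\quad\text{that is,}\quad(4-b^2)(b^2-1)\leq4-\rho^2.
\end{equation}
As $b^2>\frac52$, we get $b^2\geq\frac52+\sqrt{\rho^2-7/4}\geq3.127+(\rho-1.4641)$, whence
\[b^2-b\geq1.3586+0.7(\rho-1.4641)\geq\frac{2+\rho}{2.55}.\]
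Using \eqref{eq:b} again,
\[|c+2|=|2-\beta||1+\beta|\leq\frac{(4-b^2)(1+b)}b\leq\frac{4-\rho^2}{b^2-b}\leq2.55\,(2-\rho).\]
Since $|c+2|^2=(2-\rho)^2+8(\Im t)^2$, it follows that
\[(\Im t)^2\leq0.688\,(2-\rho)^2=0.688\,(\sqrt2+\sigma)^2d^2<0.1976.\]
So $\Re t>1.125$, and $\sigma-\Re t=(\Im t)^2/(\sigma+\Re t)<0.085$. Therefore
\[\sigma-\Re t\leq0.688\,\frac{(\sqrt2+\sigma)^2}{2\sigma-0.085}\,d^2\leq2.05\,d^2,\]
because the fraction is convex in $\sigma$ and is less than $2.95$ at $1.21$ and at $\sqrt2$.

Finally, $E^2=\rho\bigl((\sigma-1)^2+2(\sigma-\Re t)\bigr)\leq\rho\,\phi(d)$ with $\phi(d):=(\sqrt2-1-d)^2+4.1d^2$. If $d\leq0.16$, then $\phi(d)\leq\phi(0)$, so $E^2\leq2\phi(0)=(2-\sqrt2)^2$. If $d\geq0.16$, then $E^2\leq1.574\cdot0.216<(2-\sqrt2)^2$.
\end{proof}

\subsection{The case $s=-t$}
Here $y_2^2=E$, and $y_{n+1}^2\leq\rho+y_n$ for all $n$.

In the inner range, $y_2\leq1.161$ and $y_3\leq1.621$. So for $|\nu|\leq r$,
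\[|F(\nu)-1|\leq1.21r\left(1+1.161r\Bigl(1+\frac{1.621r}{1-1.81r}\Bigr)\right)<0.99.\]

In the outer range, $y_1\leq\sqrt2=|z_1^*|$ and $y_2\leq\sqrt{2-\sqrt2}=z_2^*$. By induction, $y_n\leq z_n^*$ for $n\geq2$. So for $|\nu|\leq\nu_*$,
\[|F(\nu)-1|\leq\sum_{n=1}^{m-1}\frac{\nu_*^n}{\sin(3\pi/2^{n+1})}<1.\]

\subsection{The case $s=t$}
In this case we first cancel the linear term:
\[(1-s\nu)F(\nu)=1+\sum_{n=2}^mz_1\cdots z_{n-1}(z_n-s)\,\nu^n.\]
Define $\Psi_{m+1}:=0$ and $\Psi_n:=|z_n-s|+ry_n\Psi_{n+1}$ for $2\leq n\leq m$. For $|\nu|\leq r$, the sum above has modulus at most $r^2\sigma\Psi_2$. So it is enough to prove that
\begin{equation}\label{eq:goal}
r^2\sigma\Psi_2<1.
\end{equation}

Let $\ell_n\leq L_n$ be the two numbers $|z_n\pm s|$. Then
\[\ell_nL_n=y_{n-1},\qquad y_n\leq\tfrac12(\ell_n+L_n),\qquad\ell_n^2\leq\sigma^2+y_n^2,\qquad L_n\leq\sigma+y_n.\]
Call $n$ {\em near} if $|z_n-s|=\ell_n$, and {\em far} otherwise. If $n$ is far, then
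\begin{equation}\label{eq:far}
y_{n+1}^2=|(z_n+s)+(s^2-s)|\leq\ell_n+E.
\end{equation}

\begin{lemma}\label{lem:tail}
Set $(A,C):=(1.21,\,3.67)$ in the inner range and $(A,C):=(\sqrt2,\,3.19)$ in the outer range. Then $\Psi_n\leq A+Cy_n$ for $2\leq n\leq m+1$.
\end{lemma}

\begin{proof}
We use descending induction on $n$. Assume $n$ is far. Since $\ell_n\leq\sqrt{y_{n-1}}$, Inequality \eqref{eq:far} and Lemma \ref{lem:location} give $y_{n+1}\leq Y$, with $Y=1.641$ in the inner range and $Y=\sqrt2$ in the outer range. Hence $\Psi_n\leq A+y_n\bigl(1+r(A+CY)\bigr)$, and $1+r(A+CY)\leq C$ in both ranges.

Assume $n$ is near. In the inner range, $\ell_n\leq\sqrt{A^2+y_n^2}\leq A+0.6y_n$ and $0.6+r(A+1.81C)<C$. In the outer range, $\ell_n\leq A$ and $r(A+2C)<2.88<C$.
\end{proof}

We have $z_2=\pm\zeta$ with $\zeta:=s\sqrt{1+1/s}$. Since $\Re s\geq0$, this principal square root has real part at least $1$. Hence
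\[|\zeta-s|=\frac1{|1+\sqrt{1+1/s}|}\leq\frac12.\]

\medskip
\noindent{\bf Case 1: the inner range.} Here $y_2^2\leq\sigma^2+\sigma\leq2.675$, so $y_2\leq1.636$. If $z_2=\zeta$, then
\[\Psi_2\leq\tfrac12+1.636\,r(A+1.81C)<5.25.\]
If $z_2=-\zeta$, then $y_3^2\leq E+\frac12$. Since $y_2^2E=|c^2+c|\leq1.81$, we get $y_2y_3\leq1.775$, and
\[\Psi_2\leq A+(1+rA)\,y_2+rC\,y_2y_3<5.99.\]
As $r^2\sigma<0.165$, Inequality \eqref{eq:goal} holds.

\medskip
\noindent{\bf Case 2: the outer range, with $z_2=\zeta$.} Here $y_2\leq1.848$, $y_3\leq1.962$ and $\ell_3\leq1.36$. We claim that $\Psi_3<6.87$.

If $3$ is near, then $\Psi_3\leq\ell_3+2.88y_3$. Either $\ell_3\leq1$, or $y_3\leq\frac12(\ell_3+1.848/\ell_3)\leq1.43$. In both cases, $\Psi_3<6.66$.

If $3$ is far, then \eqref{eq:far} gives
\[\Psi_3\leq L_3+ry_3\bigl(\sqrt2+C\sqrt{0.586+\ell_3}\bigr).\]
For $\ell_3\leq0.55$, we use $L_3\leq3.377$ and $y_3\leq1.962$, and find $\Psi_3<6.87$. For $\ell:=\ell_3\in[0.55,1.36]$, we use
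\[\Psi_3\leq\frac{1.848}\ell+\frac r2\Bigl(\ell+\frac{1.848}\ell\Bigr)\bigl(\sqrt2+C\sqrt{0.586+\ell}\bigr).\]
The right side is built from log-convex functions of $\log\ell$ by sums, products and a square root, so it is convex in $\log\ell$. It is less than $6.84$ at both endpoints. This proves the claim, and
\[r^2\sigma\Psi_2\leq0.19257\,(0.5+0.682\cdot6.87)<1.\]

\medskip
\noindent{\bf Case 3: the outer range, with $z_2=-\zeta$.} We show that $y_3$ is small. Set $\xi:=s+\frac12-\zeta$. Then $\xi(2s+1-\xi)=\frac14$, with $|\xi|\leq1$ and $|2s+1|\geq3.24$. This gives first $|\xi|\leq0.112$, and then $|\xi|\leq0.08$. With $s_\pm:=(1\pm\sqrt3)/2$, we have
\[z_3^2=s^2-\zeta=(s-s_+)(s-s_-)+\xi\quad\text{and}\quad|s-s_-|\leq1.781.\]
By Lemma \ref{lem:location},
\[|s-s_+|^2=(\sigma-s_+)^2+2s_+(\sigma-\Re s)\leq0.00233-0.096d+6.61d^2.\]
The square of $h:=0.0485+1.511d+6.11d^2$ exceeds the right side by at least $d\,(0.242-3.74d+18.4d^2)$. This is nonnegative, since the quadratic factor has negative discriminant. Therefore
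\[y_3^2\leq0.08+1.781h\leq(0.408+3.3d)^2.\]
Also $y_2\leq\sqrt{\sigma^2+\sigma}\leq1.848-d$. By Lemma \ref{lem:tail},
\begin{align*}
\Psi_2&\leq\sigma+y_2(1+rA+rCy_3)\\
&\leq\sqrt2-d+(1.848-d)(2.003+3.885d)\leq5.116+4.177d.
\end{align*}
Finally, $(\sqrt2-d)(5.116+4.177d)<7.28$ for all $d$, and $7.28\,r^2<1$.

\medskip
This proves \eqref{eq:goal} and completes the proof of Theorem \ref{th:sharp}.

\section{Large degrees}\label{sec:large}

\subsection{Prescribing a backward orbit}
Set $c_D:=(1-\frac1D)D^{-1/(D-1)}$. For this parameter there is a fixed point of multiplier $1$, so $c_D\in\partial\M_D$. Note that $c_D\to1$ as $D\to\infty$, and that $W(c_D)\leq1+c_D<2-\frac1D$. Let $\mathcal C$ be the circle $|a-1|=1$ with the point $0$ removed.

\begin{lemma}\label{lem:steer}
Let $X\subset\mathcal C$ be finite and let $\eta>0$ be small enough. The following holds for all large $D$. Assume that $z=0$, or that $1-c_D/z$ is within $\eta$ of $X$. Then for each $a\in X$, the point $z$ has a preimage $z'$ by $f_{c_D}$ with $|1-c_D/z'-a|<\eta$.
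\end{lemma}

\begin{proof}
Since $0\notin X$, the number $|z-c_D|$ stays in a compact subset of $(0,\infty)$. The preimages of $z$ are the vertices of a regular $D$-gon centered at $0$, whose radius $|z-c_D|^{1/D}$ tends to $1$ uniformly.
\end{proof}

By Lemma \ref{lem:rec}, we may thus prescribe the ratios $g_n/g_{n-1}$ one after the other in $X$, up to an error $\eta$.

\subsection{The limit of $D\gamma_D$}
We finish the proof of Theorem \ref{th:all}. In \eqref{eq:model}, take $a_1=\bar a_3=1.28+0.96\ii$, $a_2=2$, and $a_n=0.4-0.8\ii$ for $n\geq4$. Multiplying the series by $1-a_4\nu$, we see that it vanishes at $1/x$ whenever $x$ is a root, of modulus greater than $2$, of
\[\Pi(x):=x^3+(0.88+1.76\ii)x^2+(1.28+2.56\ii)x+2.56+1.28\ii.\]
At $x_0=0.49-2.43\ii$, we have $|\Pi|<0.07$ and $|\Pi'|>9$. A cubic has a root within $3|\Pi(x_0)/\Pi'(x_0)|$ of $x_0$, so $\Pi$ has a root of modulus greater than $2.45$. By compactness, $\nu_\infty$ is well defined, and $\nu_\infty<0.41$.

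Every series \eqref{eq:model} is a locally uniform limit in $|\nu|<\frac12$ of such series whose $a_n$ take finitely many values, all in $\mathcal C$. By Lemma \ref{lem:steer}, it is therefore a limit, as $D\to\infty$, of series $G$ of backward orbits for $c_D$. Hurwitz's Theorem and Proposition \ref{prop:limit} give $\limsup D\gamma_D\leq\nu_\infty$.

Conversely, choose $D_j\to\infty$ and $\lambda_j\in\Sigma(D_j)$ with $D_j\lambda_j\to\nu$ and $|\nu|=\liminf D\gamma_D$. After extraction, the corresponding polynomials $G$ converge locally uniformly in the disk of radius $\frac12$ to a series $\sum g_n\nu^n$ which vanishes at $\nu$. By \eqref{eq:key} and $|p_n|\leq2^n$, the limit satisfies $|g_{n+1}-g_n|\leq|g_n|$. So $g_n=a_1\cdots a_n$ with $|a_n-1|\leq1$.

Among all series with $|a_n-1|\leq1$, take one with a zero $\nu_0$ of least modulus. Fix $n$ and write this series as $U+a_nV$, where $U$ and $V$ do not involve $a_n$. Assume $|a_n-1|<1$. Then $V(\nu_0)=0$, for otherwise replacing $a_n$ by $-U/V$, evaluated at a point near $\nu_0$, would produce a smaller zero. So we may replace $a_n$ by $2$ without losing the zero $\nu_0$. Doing this for $n=1,2,\ldots$ in turn, we get $|\nu|\geq|\nu_0|\geq\nu_\infty$.

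Thus $D\gamma_D\to\nu_\infty$. Since $K_D\to\frac{27}4$, we have $\nu_\infty\geq\frac2{3\sqrt3}$.

\subsection{The annulus}
To prove Theorem \ref{th:annulus}, we use a covering argument of the kind familiar for iterated function systems (see for example \cite{sx}). Fix $\nu_0=\frac12{\rm e}^{\ii\alpha}$. The points of $\mathcal C$ are the numbers $a=2/(1+\ii\tau)$ with $\tau$ real. Set
\[T_\tau(H):=\frac{H-1}{\nu_0a}={\rm e}^{-\ii\alpha}(1+\ii\tau)(H-1).\]

\begin{lemma}\label{lem:cover}
There is an open disk $\Omega$ with $0\in\overline\Omega$, such that each point of $\overline\Omega$ is sent into $\Omega$ by a nonempty composition of maps $T_\tau$.
\end{lemma}

\begin{proof}
Assume ${\rm e}^{\ii\alpha}\neq1$. Then $T_0$ is a rotation with center $h:=1/(1-{\rm e}^{\ii\alpha})$. Let $\Omega$ be the disk with diameter $[0,2h]$. It is invariant by $T_0$, so we need only consider $H\in\partial\Omega$. If $T_0H\notin\{0,2h\}$, the points $T_\tau H=(1+\ii\tau)T_0H$ fill the line through $T_0H$ and $2h$, which meets $\Omega$. If $T_0H\in\{0,2h\}$ and ${\rm e}^{\ii\alpha}\neq-1$, the previous sentence applies to $T_0H$ in place of $H$. If ${\rm e}^{\ii\alpha}=-1$, then $T_0$ exchanges $0$ and $2h=1$, and $T_2T_{1/4}(0)=\frac12-\frac\ii4\in\Omega$.

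Assume ${\rm e}^{\ii\alpha}=1$ and let $\Omega:=\{|H|<2\}$. We have $T_0(1)=0$. If $H\neq1$, we can make $T_\tau H$ arbitrarily large. The argument of a large point can be changed by any angle in $[-\frac\pi3,\frac\pi3]$ in one step, and its modulus drops by at most $1$. So three more steps lead to the positive real axis. Iterates of $T_0:H\mapsto H-1$ then lead into $\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:annulus}]
By compactness, $\overline\Omega$ is a finite union of compact sets, each sent into $\Omega$ by a single composition. This remains true when $\nu_0$ and the finitely many numbers $a$ involved are moved by less than some $\eta>0$.

Let $D$ be large, and assume $|\nu-\nu_0|<\eta$ and $|\nu|<1/W(c_D)$. Using Lemma \ref{lem:steer}, we build a backward orbit for $c_D$, one composition at a time, so that the sequence
\[H_0:=0,\qquad H_n:=\frac{H_{n-1}-1}{\nu\,(1-c_D/z_n)}\]
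returns to $\Omega$ infinitely often. For all $N$,
\[0=H_0=\sum_{n<N}g_n\nu^n+g_N\nu^NH_N.\]
Since $g_N\nu^N\to0$, we get $G(\nu)=0$. So $\nu/D\in\overline{\Sigma(D)}$ by Proposition \ref{prop:limit}.

Finitely many such neighborhoods cover the circle $|\nu_0|=\frac12$. Hence there is $\delta>0$ such that for all large $D$, the set $D\cdot\overline{\Sigma(D)}$ contains every $\nu$ with $\frac12-\delta\leq|\nu|\leq\frac12+\delta$ and $|\nu|<1/W(c_D)$. For large $D$, we have $Dr_D<\frac12+\delta$ and
\[W(c_D)<2-\frac1D<2\cos\frac\pi{2D}\leq\frac1{Dr_D}.\]
The remaining annulus $r_D\leq|\lambda|\leq1$ is provided by \cite[Theorem 4]{bek}.
\end{proof}

\section{Small eigenvalues}\label{sec:small}

\noindent We now prove Theorem \ref{th:small}. Choice (c) in \S\ref{sec:jensen} gives $\prod(2D|\lambda|)^{-2}\leq\frac72$, where $\lambda$ ranges over the small eigenvalues. This proves (1).

\subsection{Even degrees}
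Set $R_0:=2^{1/(D-1)}$. For $x\in[1,R_0]$, define an increasing sequence by $x_0:=0$ and $x_{n+1}:=(x_n+x)^{1/D}$. We have $x_{m-1}>x$ when $x=1$, and $x_{m-1}<x$ when $x=R_0$. Choose $x$ with $x_{m-1}=x$ and set $c:=-x$.

Since $D$ is even, $f_c(c)=f_c(x)=x_{m-2}$. So $c$ is a center of period $m$, and $z_n=x_n\in(0,x)$ for $1\leq n\leq m-2$. By Lemma \ref{lem:rec}, the coefficients of $G$ are positive and
\[\frac{g_n}{g_{n-1}}=1+\frac x{x_n}>2\quad\text{for }1\leq n\leq m-2.\]
By the Enestr\"om--Kakeya Theorem, the roots of a polynomial with positive coefficients $g_n$ have modulus at most $\max g_{n-1}/g_n$. Here this is less than $\frac12$, which proves (2).

\subsection{Odd degrees}
Let $W_D\leq2$ be the maximum of $|z|^{D-1}$ on the compact set of pairs $(c,z)$ with $c\in\M_D$ and $z\in\mathcal K_c$. Suppose $z\in\mathcal K_c$ and $|z|=R_0$. Then
\[R_0\geq|z^D+c|\geq2R_0-|c|\geq R_0.\]
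This forces $|c|=R_0$ and $z^D=-2c$, so $f_c(z)=-c$. The same argument then applies to the points $c$ and $-c$ of $\mathcal K_c$. It gives $c^D=(-c)^D=-2c$, which is impossible for $D$ odd.

Thus $W_D<2$. Choose $\varrho\in(\frac12,1/W_D)$. For every center, $|F|\leq1/(1-\varrho W_D)$ on the disk $|\nu|\leq\varrho$. By Jensen's formula, $F$ has at most $-\log(1-\varrho W_D)/\log(2\varrho)$ roots in $|\nu|\leq\frac12$. This proves (3).

\section{Preperiodic critical points}\label{sec:preperiodic}

\noindent The bound in Theorem \ref{th:pcf} is at most $\frac1{4D}$, so it holds for periodic polynomials. Assume now that $0$ is strictly preperiodic for $f=f_c$. Set $\zeta_n:=f^{\circ n}(0)$ and $\delta_n:=f'(\zeta_n)\neq0$. There are $k,m\geq1$ such that $\zeta_1,\ldots,\zeta_{k+m}$ are distinct and $\zeta_{k+m+1}=\zeta_{k+1}$. Then $\zeta_k=\omega\zeta_{k+m}$ with $\omega^D=1$ and $\omega\neq1$.

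Define $F_1$ and $F_2$ by the same formula as $F$, with $(z_n)_{n\geq1}$ replaced by the following sequences. For $F_1$, use $\zeta_{k-1},\ldots,\zeta_1,0$, so that $F_1$ is a polynomial. For $F_2$, use the successive preimages of $\zeta_{k+m}$ along its cycle.

\begin{lemma}\label{lem:pre}
Assume $0<|\lambda|<\frac1{2D}$. Then $\lambda\in\Sigma_f$ if and only if $F_1(D\lambda)=\omega F_2(D\lambda)$.
\end{lemma}

\begin{proof}
By \cite[\S7]{bek}, the differentials $\q_n:=({\rm d}z)^2/(z-\zeta_n)$, $1\leq n\leq k+m$, span an invariant space on which $f_*\q_n=(\q_{n+1}-\q_1)/\delta_n$. Its eigenvalues are those of $\Sigma_f$, together with $0$ and $\frac1D$. The vector $\sum\delta_nx_n\q_n$ is multiplied by $\lambda$ if and only if
\[\lambda\delta_{k+1}x_{k+1}=x_k+x_{k+m},\qquad\lambda\delta_nx_n=x_{n-1}\ \ (n\neq1,k+1),\qquad\lambda\delta_1x_1=-\sum_nx_n.\]
A nonzero solution has $x_{k+m}\neq0$, and we normalize $x_{k+m}=1$. The first two sets of equations then determine all the $x_n$, and $x_k=\lambda^m\mu-1$, where $\mu$ is the multiplier of the cycle. By \eqref{eq:bound}, $|\lambda^m\mu|<1$. Dividing the last equation by $1-\lambda^m\mu$, we obtain
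\[1+\lambda\delta_kF_1(D\lambda)=1+\lambda\delta_{k+m}F_2(D\lambda).\]
The lemma follows since $\delta_{k+m}=\omega\delta_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:pcf}]
If $\lambda\in\Sigma_f$ and $\nu:=D\lambda$ satisfies $0<|\nu|<\frac12$, then
\[2\sin\frac\pi D\leq|1-\omega|\leq|F_1(\nu)-1|+|F_2(\nu)-1|<\frac{4|\nu|}{1-2|\nu|}.\]
This is the required bound, and it is asymptotic to $\frac\pi{2D^2}$.

To see that it is asymptotically sharp, let $D$ be large, let $\omega:={\rm e}^{2\pi\ii/D}$, and let $\omega_0$ be a $D$-th root of unity closest to $-1$. As in \cite[\S8.8]{bek}, choose $\beta$ with $\beta^{D-1}=1-\omega_0$ and set $c_0:=\omega_0\beta$. Then $f_{c_0}(c_0)=\beta$ is a repelling fixed point, so $c_0\in\partial\M_D$.

The preimages $z$ of $\omega\beta$ satisfy $z^D=(\omega-\omega_0)\beta$, and differ from $c_0$. The numbers $z^{D-1}$ are the vertices of a regular $D$-gon whose radius tends to $2$. So we may choose $z$ with $z^{D-1}\to-2$, while $\beta^{D-1}\to2$. The points $\beta$ and $z$ move holomorphically near $c_0$. By Lemma \ref{lem:montel}, there is a parameter $c$, as close to $c_0$ as we wish, whose critical orbit ends with $z(c)\mapsto\omega\beta(c)\mapsto\beta(c)$. For this parameter,
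\[F_1(\nu)-\omega F_2(\nu)=1-\omega+\bigl(z(c)^{D-1}-\omega\beta(c)^{D-1}\bigr)\nu+O(\nu^2),\]
with an absolute implied constant on $|\nu|\leq\frac14$. Hence $D\,(F_1-\omega F_2)(x/D)$ converges locally uniformly to $-2\pi\ii-4x$ as $D\to\infty$. By Hurwitz's Theorem and Lemma \ref{lem:pre}, there are eigenvalues $\lambda$ with $D^2\lambda\to-\pi\ii/2$.
\end{proof}

\section{Questions for further study}\label{sec:questions}

\noindent The estimate of \S\ref{sec:jensen} ignores the fact that each $z_n$ has only $D$ possible arguments, and it stops short of $\nu_*$ in three degrees.

\begin{question}
Is $D\gamma_D\geq\nu_*$ for $D=3$, $4$ and $5$?
\end{question}

We expect so, but there seems to be little room: a non-rigorous computation for $D=4$ and $c^3=-2$ indicates a zero of $F$ of modulus close to $0.375$.

The proof of Theorem \ref{th:annulus} relies on compactness and gives no value for $D_0$.

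\begin{question}
Does the closure of $\Sigma(D)$ contain the annulus $\frac1{2D}\leq|\lambda|\leq1$ for the remaining odd degrees, in particular for $D=3$?
\end{question}

\end{document}
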